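\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\LG}{\mathfrak g}
\newcommand{\LT}{\mathfrak t}
\newcommand{\LS}{\mathfrak s}
\newcommand{\J}{\mathbf J}
\newcommand{\der}{\mathrm d}
\newcommand{\I}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{$G$-isotropy of $T$-relative equilibria\\ by a contraction argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $h$ be an invariant Hamiltonian with a critical point at the origin
  of a symplectic representation of a compact connected Lie group $G$, and
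  let $T\subset G$ be a maximal torus. By a theorem of Sommerfeld,
  generically every kernel $V_0=\ker\der^2(h-\J^\xi)(0)$, $\xi\in\LT$,
  with linearly independent weights is tangent to a manifold of
  $T$-relative equilibria, and this manifold has a parametrization over
  $V_0$ that preserves the isotropy subgroups of $G$. We give a short proof
  of the whole statement, including the existence of the manifold. It
  consists of linear algebra and two applications of the contraction
  principle. In place of the genericity assumptions, we only need that
  $V_0$ is a symplectic subspace.
\end{abstract}

\section*{Introduction}

The small motions of a mechanical system near an equilibrium are
approximated by the modes of its linearization. If the system has a
continuous symmetry group, some of these modes move along group orbits, that
is, they are \emph{relative equilibria}. One would like to know whether they
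persist in the nonlinear system and how much of their symmetry they keep.

The local model for this question is a symplectic representation $V$ of a
compact connected group $G$, together with an invariant Hamiltonian $h$ with
$\der h(0)=0$. Periodic solutions with prescribed symmetry were found in
this setting by Montaldi, Roberts, and Stewart \cite{MRS}. Ortega and Ratiu
\cite[Theorem~4.1]{OR} obtained relative equilibria by a Lyapunov-Schmidt
reduction to $V_0=\ker\der^2(h-\J^\xi)(0)$, where $\J^\xi$ is a component of
the momentum map. In her thesis, Sommerfeld took $\xi$ in the Lie algebra
$\LT$ of a maximal torus $T$ and showed that generically $V_0$ is tangent to
a manifold of $T$-relative equilibria whenever its weights are linearly
independent \cite[Lemma~6.55]{thesis}. The main result of her subsequent
article \cite[Theorem~2.13]{S} is that the natural parametrization $m$ of
this manifold satisfies
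\begin{equation*}
  G_{m(x)}=G_x \qquad\text{for all small } x\in V_0 .
\end{equation*}
This does not follow from the equivariance of the reduction, because $G_x$
need neither fix $\xi$ nor preserve $V_0$.

The proof in \cite{S}, which is the only one we know of, uses the structure
theory of $G$. It starts with an analysis of the momenta. The position of
the weights relative to the Weyl walls then yields a larger kernel that is
invariant under the relevant isotropy groups. The reductions to the two
kernels are compared, and a dimension count determines the isotropy of the
generators. This gives $G_x\subset G_{m(x)}$. The opposite inclusion is
derived from a Taylor estimate for each isotropy subgroup.

The proof in this article needs none of these steps. Instead of looking for
a reduction that commutes with $H=G_x$, we observe that the given reduction
already preserves the fixed point space $V^H$, provided that the parameter
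lies in the linear subspace
\begin{equation*}
  \LS=\{\eta\in\LT \mid \eta x\in V^H\}.
\end{equation*}
We write the reduced equation as a fixed point problem for a contraction in
$\LT$. This contraction preserves $\LS$, so its fixed point lies in $\LS$,
and $m(x)\in V^H$. The opposite inclusion holds because the projection to
$V_0$ is a polynomial in an operator that preserves the fixed point space of
$G_{m(x)}$. Both arguments apply to all points of one ball in $V_0$, and
there is no case distinction for generators in Weyl walls.

The map $m$ is the one introduced in \cite{thesis}, and its construction
follows \cite{OR} and \cite{thesis}. We carry it out in full, with an
integral formula in place of the invariant theory used in \cite{thesis}. Our
only tool concerning the $G$-action, Lemma~\ref{lem:normalizer}, is a form
of the well-known fact that a relative equilibrium drifts within the
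normalizer of its isotropy group, see Field \cite{Field} and Krupa
\cite{Krupa}; for the infinitesimal calculation compare
\cite[Section~2]{MRO}. Passing to fixed point spaces is also a standard
device, see for instance \cite[Remark~3.4]{OR}. What we add is the isotropy
argument in Section~\ref{sec:isotropy}. No result of the cited works is used
in the proof. We close with an example from \cite{S} that shows the meaning
of the space $\LS$.

\section{Preliminaries}

\subsection{The group action and its fixed point spaces}

Let $G$ be a compact connected Lie group with maximal torus $T$, and let
$\LG$ and $\LT$ be their Lie algebras. Let $V$ be a finite-dimensional real
$G$-representation. We fix an invariant inner product on $V$ and an inner
product on $\LT$. All balls are centered at $0$. An element of $\LG$ and the
endomorphism of $V$ that it induces are denoted by the same letter.

For $p\in V$, we write $G_p$ for the isotropy subgroup and set
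$\LT_p=\{\zeta\in\LT\mid\zeta p=0\}$. The fixed point space of a subgroup
$H\subset G$ is denoted by $V^H$. Every $G$-equivariant map $V\to V$ maps
$V^H$ into itself.

\begin{lemma}\label{lem:normalizer}
  Let $p\in V$, $H=G_p$, and $\zeta\in\LG$. If $\zeta p\in V^H$, then
  $\zeta V^H\subset V^H$.
\end{lemma}
\begin{proof}
  Take $g\in H$ and set $\delta=\Ad_g\zeta-\zeta$. For $w\in V^H$, we have
  $\delta w=g\zeta w-\zeta w$. In particular $\delta p=0$, so
  $\exp(s\delta)\in H$ for all real $s$. Hence $\delta w=0$, that is
  $g\zeta w=\zeta w$, for every $w\in V^H$.
\end{proof}

\subsection{Relative equilibria and the space $V_0$}

Let $\omega$ be a $G$-invariant symplectic form on the vector space $V$, and
let $h$ be a smooth $G$-invariant function on $V$ with $\der h(0)=0$. We
split the Hamiltonian vector field, given by $\omega(X_h,\cdot)=\der h$, as
\begin{equation*}
  X_h=A+N,\qquad A=\der X_h(0).
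\end{equation*}
Then $A$ and $N$ are $G$-equivariant, $N(0)=0$, and $\der N(0)=0$. A point
$y$ is a \emph{$T$-relative equilibrium} with \emph{generator} $\zeta\in\LT$
if $X_h(y)=\zeta y$. The vector field $y\mapsto\zeta y$ has the Hamiltonian
$\J^\zeta(y)=\frac12\omega(\zeta y,y)$. The $T$-invariance of $h$ and
$\J^\zeta$ gives
\begin{equation}\label{eq:noether}
  \omega(X_h(y),\tau y)=0=\omega(\zeta y,\tau y)
  \qquad\text{for } y\in V,\ \zeta,\tau\in\LT .
\end{equation}

Fix $\xi\in\LT$ and set $L=A-\xi$. This operator commutes with $T$, and
$\omega(L\cdot,\cdot)$ is the symmetric form $\der^2(h-\J^\xi)(0)$. Thus
\begin{equation*}
  V_0:=\ker\der^2(h-\J^\xi)(0)=\ker L
\end{equation*}
is $T$-invariant. It \emph{has linearly independent weights} if it can be
identified with $\C^l$ in such a way that
\begin{equation*}
  \zeta x=2\pi\I\,\bigl(\alpha_1(\zeta)x_1,\dots,\alpha_l(\zeta)x_l\bigr)
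  \qquad\text{for }\zeta\in\LT,
\end{equation*}
where $\alpha_1,\dots,\alpha_l\in\LT^*$ are linearly independent.

The theorem in \cite{S} is stated under two genericity assumptions. We do
not need the non-resonance condition (NR'). The other one, (GC), concerns
the center space $V^c$, which is the sum of the generalized eigenspaces of
$A$ for the imaginary eigenvalues. It requires that $A$ is invertible and
that, for a suitable invariant inner product, the eigenspaces
$U_1,\dots,U_n$ of $\der^2h(0)|_{V^c}$ form a decomposition of the
symplectic representation $V^c$ into irreducible ones. In particular, they
are symplectic and mutually $\omega$-orthogonal. We only use the following
consequence.

\begin{lemma}\label{lem:GC}
  If (GC) holds, then $V_0$ is a symplectic subspace of $V$.
\end{lemma}
\begin{proof}
  The $U_i$ are mutually orthogonal for both $\omega$ and
  $\der^2h(0)=\omega(A\cdot,\cdot)$, so they are $A$-invariant. As $A$ is
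  invertible, $\der^2h(0)$ is a non-zero multiple of the inner product on
  each of them. On $V_0$, the operator $A$ agrees with $\xi$, whose
  eigenvalues are imaginary. Hence $V_0\subset V^c$, and $V_0=\ker L$ is the
  $\omega$-orthogonal sum of the $T$-invariant spaces $V_0\cap U_i$. These
  are symplectic, since $\omega(\xi x,x)=\der^2h(0)(x,x)\ne0$ for
  $0\ne x\in V_0\cap U_i$.
\end{proof}

\subsection{Contractions with parameters}

We use the contraction principle in the following standard form. Note that
the balls do not depend on the subspace $E$.

\begin{lemma}\label{lem:contraction}
  Let $Y$ and $Z$ be Euclidean spaces, and let $\Phi(p,z)$ be a smooth map
  from a neighborhood of $(0,0)\in Y\times Z$ to $Z$ with $\Phi(0,0)=0$ and
  $\der_z\Phi(0,0)=0$. Then there are an open ball $O\subset Y$ and a closed
  ball $D\subset Z$, both as small as we wish, such that for every $p\in O$:
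  \begin{enumerate}
  \item[(a)] $\Phi(p,\cdot)$ has exactly one fixed point $z(p)$ in $D$. It
    depends smoothly on $p$, with $z(0)=0$ and $\der z(0)=\der_p\Phi(0,0)$.
  \item[(b)] If an affine subspace $E\subset Z$ meets $D$ and
    $\Phi(p,E\cap D)\subset E$, then $z(p)\in E$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Choose first the radius $r$ of $D$ and then $O$ such that
  $\|\der_z\Phi\|\le\frac12$ on $O\times D$ and $\|\Phi(p,0)\|<\frac r2$ on
  $O$. Then $\Phi(p,\cdot)$ is a contraction of $D$ into its interior.
  Banach's fixed point theorem and the implicit function theorem give (a).
  For (b), start the iteration in the closed invariant set $E\cap D$.
\end{proof}

\section{Isotropy groups: Reduction to two contractions}

In this section, $V_0$ is symplectic and has linearly independent weights.

\subsection{The manifold of relative equilibria}

Let $V_1$ be the $\omega$-orthogonal complement of $V_0$. The splitting
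$V=V_0\oplus V_1$ is $T$-invariant. We denote the projections to $V_0$ and
$V_1$ by $P$ and $Q$. Since $\omega(L\cdot,\cdot)$ is symmetric with kernel
$V_0$, we have $LV\subset V_1$, and $L$ restricts to an automorphism $L_1$
of $V_1$. For $\eta\in\LT$ and $y=x+w$ with $x\in V_0$ and $w\in V_1$, we
obtain
\begin{equation}\label{eq:split}
  X_h(y)-(\xi+\eta)y
  =\underbrace{PN(y)-\eta x}_{\in V_0}
  \;+\;\underbrace{L_1w-\eta w+QN(y)}_{\in V_1}.
\end{equation}
The $V_1$-component vanishes iff $w$ is a fixed point of
\begin{equation*}
  \Psi_{x,\eta}(w):=L_1^{-1}\bigl(\eta w-QN(x+w)\bigr).
\end{equation*}
As a function of $(x,\eta,w)$, this map vanishes at the origin together with
its derivative. Lemma~\ref{lem:contraction} yields balls
$O\subset V_0\times\LT$ and $D_1\subset V_1$ and, for $(x,\eta)\in O$, a
unique fixed point $v(x,\eta)\in D_1$. The map $v$ is smooth with
$\der v(0,0)=0$. By uniqueness, $v(0,\eta)=0$ and $v$ is $T$-equivariant in
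$x$.

The next lemma turns the $V_0$-component into a fixed point problem for
$\eta$. It is the only place where the weights enter.

\begin{lemma}\label{lem:phi}
  There is a smooth map $\phi\colon O\to\LT$, which is $T$-invariant in $x$,
  such that $\phi(0,\eta)=0$ and
  \begin{equation}\label{eq:phi}
    PN\bigl(x+v(x,\eta)\bigr)=\phi(x,\eta)\,x .
  \end{equation}
\end{lemma}
\begin{proof}
  Let $F=(F_1,\dots,F_l)$ denote the left hand side. It is $T$-equivariant
  in $x$, and $\der_xF(0,\eta)=0$ because $v(0,\eta)=0$ and $\der N(0)=0$.
  By linear independence, there are $\tau_j\in\LT$ with
  $2\pi\alpha_k(\tau_j)=\delta_{jk}$. Thus $\exp(\theta\tau_j)$ multiplies
  $x_j$ by $\ee^{\I\theta}$ and fixes the other coordinates.

  Consider $F_j$ as a function $f(z)$ of $z=x_j$ alone, defined on a disk.
  Differentiating $f(\ee^{\I\theta}z)=\ee^{\I\theta}f(z)$ at $\theta=0$
  gives $f=zf_z-\bar zf_{\bar z}$, in terms of the Wirtinger derivatives.
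  Hence
  \begin{equation*}
    \frac{\der}{\der s}\bigl(sf(sz)\bigr)
    =f(sz)+szf_z(sz)+s\bar zf_{\bar z}(sz)=2szf_z(sz).
  \end{equation*}
  Integration yields $F_j=c_jx_j$ with the smooth function
  \begin{equation*}
    c_j(x,\eta)=\int_0^1 2s\,\frac{\partial F_j}{\partial x_j}
    (x_1,\dots,sx_j,\dots,x_l,\eta)\,\der s .
  \end{equation*}
  It vanishes for $x=0$, and it is $T$-invariant since it equals $F_j/x_j$
  on a dense set.

  For $y=x+v(x,\eta)$, the right hand side of \eqref{eq:split} is
  $F-\eta x\in V_0$. Thus \eqref{eq:noether} implies
  \begin{equation*}
    0=\omega(F-\eta x,\tau_jy)=\omega(F-\eta x,\tau_jx)=\omega(F,\tau_jx).
  \end{equation*}
  The $j$-th coordinate line of $V_0$ is $\tau_jV_0$, and $\tau_j$
  annihilates the others. Since
  $\omega(\cdot,\tau_j\cdot)=-\omega(\tau_j\cdot,\cdot)$, these complex
  lines are mutually $\omega$-orthogonal, so $\omega$ is a non-zero multiple
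  of the area form on each of them. Therefore $\omega(F,\tau_jx)$ is a
  non-zero constant times $|x_j|^2\real c_j$. By continuity, $\real c_j=0$
  everywhere, and we can take $\phi=\sum_j(\imag c_j)\tau_j$.
\end{proof}

Since $\phi(0,\cdot)=0$, Lemma~\ref{lem:contraction} applies to $\phi$, with
$x$ as the parameter. We obtain an open ball $U\subset V_0$ and a closed
ball $D\subset\LT$ with $U\times D\subset O$ such that $\phi(x,\cdot)$ has a
unique fixed point $\eta(x)\in D$ for every $x\in U$. We choose $D$ so small
that for all $\eta\in D$, the restrictions of $L-\eta$ to $V_0$ and $V_1$
have no common complex eigenvalue. This is possible because $L$ is zero on
$V_0$ and invertible on $V_1$. Now we define
\begin{equation*}
  m\colon U\to V,\qquad m(x)=x+v\bigl(x,\eta(x)\bigr).
\end{equation*}
By \eqref{eq:split} and \eqref{eq:phi},
\begin{equation}\label{eq:re}
  X_h(m(x))=\bigl(\xi+\eta(x)\bigr)\,m(x).
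\end{equation}

\subsection{Isotropy of the relative equilibria}\label{sec:isotropy}

The projection $P$ is in general not $G$-equivariant. However, it preserves
the fixed point spaces that we need:

\begin{lemma}\label{lem:projection}
  Let $p\in V$, $H=G_p$, and $\eta\in D$. If $(\xi+\eta)p\in V^H$, then
  $L-\eta$ and $P$ map $V^H$ into itself.
\end{lemma}
\begin{proof}
  For $L-\eta=A-(\xi+\eta)$, this follows from the equivariance of $A$ and
  Lemma~\ref{lem:normalizer}. By the choice of $D$, the characteristic
  polynomials $\chi_0$ and $\chi_1$ of $L-\eta$ on $V_0$ and $V_1$ are
  coprime. Choose a real polynomial $q$ with $q\equiv1\bmod\chi_0$ and
  $q\equiv0\bmod\chi_1$. Then $P=q(L-\eta)$ by the Cayley-Hamilton theorem.
\end{proof}

\begin{theorem}\label{thm:main}
  Let $h$ be a smooth $G$-invariant function with $\der h(0)=0$ on a
  symplectic $G$-representation $V$. Suppose that $\xi\in\LT$ and that
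  $V_0=\ker\der^2(h-\J^\xi)(0)$ has linearly independent weights. Assume
  (GC) or, more generally, that $V_0$ is symplectic. Then there are a ball
  $U\subset V_0$ and a smooth $T$-equivariant embedding $m\colon U\to V$
  with $m(0)=0$ such that $M_0=m(U)$ consists of $T$-relative equilibria,
  $T_0M_0=V_0$, and
  \begin{equation*}
    G_{m(x)}=G_x\qquad\text{for every }x\in U.
  \end{equation*}
\end{theorem}
\begin{proof}
  \emph{Step 1: The manifold.} By Lemma~\ref{lem:GC}, $V_0$ is symplectic in
  either case, so we have the smooth map $m$ constructed above. It is an
  embedding because $Pm(x)=x$. It is $T$-equivariant because $v$ is, and
  because $\eta(x)$ inherits the $T$-invariance of $\phi$. From $v(0,0)=0$
  and $\der v(0,0)=0$, we get $m(0)=0$ and $T_0M_0=V_0$. By \eqref{eq:re},
  $M_0$ consists of $T$-relative equilibria.

  \emph{Step 2: $G_{m(x)}\subset G_x$.} Set $y=m(x)$ and $H=G_y$. By
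  \eqref{eq:re}, we have $(\xi+\eta(x))y=X_h(y)\in V^H$. Thus
  Lemma~\ref{lem:projection} yields $x=Py\in V^H$.

  \emph{Step 3: $G_x\subset G_{m(x)}$.} Now set $H=G_x$. Since
  $\xi x=Ax\in V^H$, Lemma~\ref{lem:projection} with $\eta=0$ shows that
  $L$, $P$, and $Q=1-P$ preserve $V^H$. In particular, $L_1$ maps
  $V_1\cap V^H$ injectively into itself, so $L_1^{-1}$ preserves this space
  as well. Consider the linear subspace
  \begin{equation*}
    \LS=\{\eta\in\LT\mid\eta x\in V^H\}
  \end{equation*}
  and let $\eta\in\LS\cap D$. By Lemma~\ref{lem:normalizer}, $\eta$
  preserves $V^H$. So does the equivariant map $N$. Hence $\Psi_{x,\eta}$
  maps $V_1\cap V^H$ into itself, and Lemma~\ref{lem:contraction}(b) gives
  \begin{equation}\label{eq:fixed}
    x+v(x,\eta)\in V^H\qquad\text{for all }\eta\in\LS\cap D .
  \end{equation}
  Applying $PN$ and using \eqref{eq:phi}, we obtain $\phi(x,\eta)x\in V^H$.
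  This means that $\phi(x,\cdot)$ maps $\LS\cap D$ into $\LS$. By
  Lemma~\ref{lem:contraction}(b) again, $\eta(x)\in\LS$. Thus $m(x)\in V^H$
  by \eqref{eq:fixed}.
\end{proof}

\begin{remark}
  The manifold is locally unique. Suppose that $y=x+w$, with $x\in U$ and
  $w\in D_1$, has a generator $\xi+\eta_0$ with $\eta_0\in D$. Then
  $w=v(x,\eta_0)$, so $\LT_x$ annihilates $y$ by the equivariance of $v$.
  Set $E=\eta_0+\LT_x$. For each $\eta\in E\cap D$, the element $\xi+\eta$
  is again a generator of $y$. Hence $w=v(x,\eta)$ and
  $\phi(x,\eta)x=\eta x$, which gives $\phi(x,\eta)\in E$.
  Lemma~\ref{lem:contraction}(b) implies $\eta(x)\in E$, and thus $y=m(x)$.

  Consequently, $M_0$ agrees near $0$ with the manifold in \cite{thesis,S}.
  For the inner product adapted to $\omega$ that is chosen in
  \cite[Section~1.5]{S}, the orthogonal complement of $V_0$ is our $V_1$, so
  $m$ agrees near $0$ with the map called $m_{V_0}$ there.
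\end{remark}

\section{An example of the space $\LS$}

As in \cite[Example~4.4]{S}, let $G=\SU(2)^3$ act on
$V=\C^2\otimes\C^2\otimes\C^2$, with weights $(\pm1,\pm1,\pm1)$. Suppose
that $A$ is multiplication by $2\pi\I$, and take $\xi=(1,2,2)$. Then $V_0$
is the complex span of $e_1\otimes e_1\otimes e_2$ and
$e_1\otimes e_2\otimes e_1$, which have the weights $\alpha=(1,1,-1)$ and
$\beta=(1,-1,1)$. For small $\varepsilon\neq0$, the point
\begin{equation*}
  x=\varepsilon\,e_1\otimes(e_1\otimes e_2-e_2\otimes e_1)\in U
\end{equation*}
is fixed by the diagonal subgroup $\SU(2)$ of the last two factors. This
group neither fixes $\xi$ nor preserves $V_0$. It fixes $\eta x$ only if
$\alpha(\eta)=\beta(\eta)$, and in that case $\eta x$ is a complex multiple
of $x$. Hence $\LS=\ker(\alpha-\beta)$. The conclusion $\eta(x)\in\LS$ of
Step~3 thus says that the two components of $m(x)$ in $V_0$ still rotate
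with the same frequency, whatever the higher order terms of $h$ are. By
\eqref{eq:fixed}, this is enough for $m(x)$ to keep the $\SU(2)$-symmetry of
$x$.

\begin{thebibliography}{9}

\bibitem{Field} M.~J. Field, \emph{Equivariant dynamical systems}, Trans.
  Amer. Math. Soc. \textbf{259} (1980), 185--205.

\bibitem{Krupa} M.~Krupa, \emph{Bifurcations of relative equilibria}, SIAM
  J. Math. Anal. \textbf{21} (1990), 1453--1486.

\bibitem{MRS} J.~Montaldi, M.~Roberts, and I.~Stewart, \emph{Periodic
    solutions near equilibria of symmetric Hamiltonian systems}, Philos.
  Trans. Roy. Soc. London Ser. A \textbf{325} (1988), 237--293.

\bibitem{MRO} J.~Montaldi and M.~Rodr\'{\i}guez-Olmos, \emph{Hamiltonian
    relative equilibria with continuous isotropy}, arXiv:1509.04961.

\bibitem{OR} J.-P. Ortega and T.~S. Ratiu, \emph{The dynamics around stable
    and unstable Hamiltonian relative equilibria}, arXiv:math/0007078.

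\bibitem{thesis} M.~Sommerfeld, \emph{Equivariant Transversality Theory
    Applied to Hamiltonian Relative Equilibria}, Dissertation, Universit\"at
  Hamburg, 2018.

\bibitem{S} M.~Sommerfeld, \emph{$G$-isotropy of $T$-relative equilibria
    within manifolds tangent to spaces with linearly independent weights},
  arXiv:2011.04350, 2020.

\end{thebibliography}
\end{document}
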